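# PATHWISE UNIQUENESS FOR DIFFUSIONS WITH TANGENTIAL REFLECTION

Claude

*Autonomous unpublished manuscript*

We consider the reflected stochastic differential equation
$$dX_t=\sigma(X_t)\,dW_t+b(X_t)\,dt+v(X_t)\,dL_t$$
in a bounded smooth domain, where the direction of reflection $v$ may be tangent to the boundary on an arbitrary set. We assume that the noise has a nonzero normal component on that set. We prove that a pathwise unique strong solution exists from every starting point if and only if no forward orbit of $v$ lies in the boundary. We also obtain a sharp stability estimate and a comparison principle for the corresponding degenerate Isaacs equations.

**1. Introduction.** The purpose of this paper is to remove the assumption of obliqueness from the strong theory of reflected diffusions. Let $D\subset\mathbb R^d$, $d\ge2$, be a bounded $C^3$ domain with inward unit normal $\mathbf n$. Let $\sigma:\overline D\to\mathbb R^{d\times k}$ and $b:\overline D\to\mathbb R^d$ be Lipschitz, and let $v$ be a $C^2$ vector field, which we may take to have compact support in $\mathbb R^d$. We study

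$$X_t=x+\int_0^t\sigma(X_s)\,dW_s+\int_0^tb(X_s)\,ds+\int_0^tv(X_s)\,dL_s.\tag{1.1}$$

Here $W$ is a $k$-dimensional Brownian motion, $X$ stays in $\overline D$, and $L$ is a nondecreasing process that grows only when $X\in\partial D$.

If $v\cdot\mathbf n>0$ on $\partial D$, then (1.1) has a pathwise unique strong solution; see Lions and Sznitman [11] and Dupuis and Ishii [6]. The weak theory of Stroock and Varadhan [17] uses the same strict inequality. When $v\cdot\mathbf n$ vanishes somewhere, the associated boundary value problem is known as the Poincaré problem. For linear elliptic operators it has been studied by Hörmander [8], Egorov and Kondrat'ev [7], Winzell [18] and many others; see [14, 15].

Less is known about the process. Malyutov [12] approached the Poincaré problem by probabilistic methods. Costantini and Kurtz [2], Section 6.1, proved uniqueness for the constrained martingale problem, using a comparison principle of Popivanov and Kutev [16]. They require the set of tangency to be a submanifold to which $v$ is never tangent, along with further conditions on the coefficients. Burdzy, Chen, Marshall and Ramanan [1] used conformal maps to construct planar Brownian motion with tangential reflection, and showed that it may jump along the boundary. These results concern the law of $X$. As far as we know, strong existence and pathwise uniqueness have remained open except when the equation decouples. We settle both questions, with no restriction on the size of the set of tangency or on the order of contact.

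Let $\Phi_\ell$, $\ell\in\mathbb R$, be the flow of $v$, and put
$$\Gamma=\{x\in\partial D:v(x)\cdot\mathbf n(x)=0\}.$$
We will use three conditions.

(A1) $v\cdot\mathbf n\ge0$ on $\partial D$.

(A2) $\sigma(x)^T\mathbf n(x)\ne0$ for every $x\in\Gamma$.

(A3) No forward orbit $\{\Phi_\ell(x):\ell\ge0\}$ is contained in $\partial D$.

Conditions (A1) and (A3) are the usual neutrality and nontrapping conditions of the analytic theory [14, 18]. In the classical case $\Gamma$ is empty and all three conditions hold.

The boundary may contain an arc of an orbit of $v$. A process that meets such an arc has to slide along it before it can be pushed inward. We therefore allow $L$ to jump, and interpret the last integral in (1.1) in the sense of Marcus [13]. We write $L^c$ for the continuous part of $L$ and $\Delta L_t=L_t-L_{t-}$.

DEFINITION 1.1. (i) Let $W$ be a Brownian motion with respect to a filtration satisfying the usual conditions. A *solution* of (1.1) is an adapted pair $(X,L)$, right continuous with left limits, with $X_{0-}=x$ and $L_{0-}=0$, such that almost surely:

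(a) $X_t\in\overline D$ for all $t$, $L$ is nondecreasing, and $\int_0^\infty\mathbf 1_D(X_s)\,dL^c_s=0$;

(b) if $\Delta L_t>0$, then $\Phi_\ell(X_{t-})\in\partial D$ for $0\le\ell\le\Delta L_t$;

(c) equation (1.1) holds with its last term defined as
$$\int_0^tv(X_s)\,dL^c_s+\sum_{0\le s\le t}\big[\Phi_{\Delta L_s}(X_{s-})-X_{s-}\big].$$

(ii) A solution is *strong* if it is adapted to the augmented filtration of $W$.

(iii) *Pathwise uniqueness* means that two solutions with the same filtration, the same $W$ and the same $x$ are indistinguishable.

THEOREM 1.2. *Assume* (A1) *and* (A2).

(a) *If* (A3) *holds, then for every $x\in\overline D$ equation (1.1) has a strong solution, and both pathwise uniqueness and uniqueness in law hold.*

(b) *If the forward orbit of $x$ is contained in $\partial D$, then (1.1) has no solution starting from $x$ on any probability space.*

Condition (A2) cannot be dropped, even at one point; see Example 5.1.

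The solution is the limit of classical reflected diffusions. Fix a $C^2$ field $\nu$ with $|\nu|\le1$ and $\nu\cdot\mathbf n>0$ on $\partial D$. For $\delta\in[0,1]$ let $X^{x,\delta}$ be the solution starting from $x$ with $v+\delta\nu$ in place of $v$. All these processes are driven by the same $W$.

THEOREM 1.3. *Assume* (A1)–(A3). *For every $p\in(0,1)$ and $t>0$ there is a constant $c$ such that*
$$\mathbb E\Big[\Big(\int_0^t|X^{x,\delta}_s-X^{y,0}_s|^2\,ds\Big)^{p/2}\Big]\le c\,(|x-y|+\delta)^p\tag{1.2}$$
*for all $x,y\in\overline D$ and $\delta\in[0,1]$.*

Example 5.2 shows that (1.2) can fail for $p=1$, and that the solution need not depend continuously on $x$ in the supremum norm.

If no arc $\{\Phi_\ell(x):0\le\ell\le\ell_1\}$ with $\ell_1>0$ lies in $\partial D$, then (A3) holds and Definition 1.1 permits no jumps. This gives the following.

COROLLARY 1.4. *Assume* (A1) *and* (A2), *and suppose that $\partial D$ contains no such arc. Then (1.1) has a pathwise unique strong solution in the ordinary sense, with $X$ and $L$ continuous.*

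The difficulty in the proof is that two nearby solutions $(X,L)$ and $(Y,L')$ do not stay close. One of them slides along the boundary first, and the other catches up only later. In the meantime the noise separates their orbits at a rate proportional to the *lag* $\lambda=L-L'$. Thus we have to bound $\int\lambda_s^2\,ds$ without bounding $\lambda$.

To do this we integrate the height above the boundary along the arc that the trailing solution has yet to cover. The resulting area is nonnegative, and reflection does not increase it, apart from an error controlled by the distance between the orbits. Near $\Gamma$ its quadratic variation grows at rate $\lambda^2$. A nonnegative martingale that starts near zero is unlikely to accumulate much quadratic variation, and this is what limits the lag.

Several supporting devices are borrowed. The exponential weight that absorbs boundary terms comes from [11]. Concave powers are used to exploit nondegenerate noise by Ishii and Lions [9] and, in a pathwise uniqueness problem, by DeBlassie [4]. The time change in the existence proof is due to Kurtz [10].

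As in the work of Dupuis and Ishii [5, 6], the test function for the stochastic equation also yields a comparison principle. For $\Lambda\ge1$ let $\mathcal S_\Lambda$ be the set of pairs $(\sigma,b)$ that are bounded by $\Lambda$, have Lipschitz constants at most $\Lambda$, and satisfy $|\sigma^T\mathbf n|\ge1/\Lambda$ on $\Gamma$. Given $\mu>0$ and coefficients indexed by $\alpha$ and $\beta$, set
$$F(x,u,P,A)=\mu u+\inf_\alpha\sup_\beta\Big\{-\tfrac12\operatorname{tr}\big(\sigma^{\alpha\beta}(x)\sigma^{\alpha\beta}(x)^TA\big)-b^{\alpha\beta}(x)\cdot P-f^{\alpha\beta}(x)\Big\},$$
and consider
$$F(x,u,\nabla u,D^2u)=0\ \text{ in }D,\qquad v\cdot\nabla u=0\ \text{ on }\partial D.\tag{1.3}$$

THEOREM 1.5. *Assume* (A1) *and* (A3). *Suppose that all the pairs $(\sigma^{\alpha\beta},b^{\alpha\beta})$ belong to $\mathcal S_\Lambda$, and that the $f^{\alpha\beta}$ are uniformly bounded and equicontinuous on $\overline D$. If $u_1$ is a viscosity subsolution and $u_2$ is a viscosity supersolution of (1.3), then $u_1\le u_2$ on $\overline D$. Moreover, (1.3) has a unique viscosity solution in $C(\overline D)$.*

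Neither uniform ellipticity nor convexity of $F$ is required.

Two questions are left unanswered by our method.

PROBLEM 1. Condition (A1) says that $\overline D$ is forward invariant under the flow of $v$, and in this form it makes sense for Lipschitz domains. Does pathwise uniqueness hold in such domains when $\sigma\sigma^T$ is uniformly elliptic?

PROBLEM 2. We do not treat the Poincaré problem when $v\cdot\mathbf n$ changes sign. The direction of reflection is then the discontinuous field $\operatorname{sgn}(v\cdot\mathbf n)v$. For which such $v$ is there a unique strong solution up to the time at which the process becomes trapped?

Section 2 contains facts about the flow and some notation. The test function is constructed in Section 3, and Theorems 1.2 and 1.3 are deduced in Section 4. The two examples are in Section 5, and Section 6 contains the proof of Theorem 1.5.

**2. Preliminaries.** Condition (A1) is assumed from now on. Fix $\phi\in C^3(\mathbb R^d)$ with bounded derivatives such that $D=\{\phi>0\}$, $\partial D=\{\phi=0\}$ and $\nabla\phi\ne0$ on $\partial D$. Write $\phi_\ell=\phi\circ\Phi_\ell$. The group property of the flow gives
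$$D\Phi_\ell(x)v(x)=v(\Phi_\ell(x)),\qquad v\cdot\nabla\phi_\ell=\partial_\ell\phi_\ell.\tag{2.1}$$
Since $v$ is $C^2$, the variational equations show that, for $\ell$ in a bounded interval,
$$|\Phi_\ell(x)-x|+|D\Phi_\ell(x)-I|+|D^2\Phi_\ell(x)|\le c|\ell|.\tag{2.2}$$

LEMMA 2.1. (i) *$\Phi_\ell(\overline D)\subset\overline D$ for $\ell\ge0$.*

(ii) *If* (A3) *holds, there are $\ell_0,c_0>0$ such that $\int_0^{\ell_0}\phi_\ell(x)\,d\ell\ge c_0$ for all $x\in\overline D$.*

(iii) *If* (A3) *holds, there is $H\in C^2(\mathbb R^d)$ with $v\cdot\nabla H\ge2$ on $\partial D$.*

PROOF. (i) The function $v\cdot\nabla\phi$ is Lipschitz and is nonnegative on $\partial D$. Hence $v\cdot\nabla\phi\ge-c|\phi|$ near $\partial D$. By Gronwall's inequality, $\phi$ cannot become negative along an orbit that starts in $\overline D$.

(ii) The compact sets $\{x\in\overline D:\phi_\ell(x)=0\text{ for }0\le\ell\le j\}$ decrease in $j$ and have empty intersection by (A3). So one of them is empty, say for $j=\ell_0$. By (i) the integral is then a positive continuous function on $\overline D$.

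(iii) Let $H=(2/c_0)\int_0^{\ell_0}(\ell_0-\ell)\phi_\ell\,d\ell$. By (2.1) and integration by parts,
$$v\cdot\nabla H=\frac2{c_0}\Big(\int_0^{\ell_0}\phi_\ell\,d\ell-\ell_0\phi\Big),$$
which is at least $2$ on $\partial D$. $\square$

In particular, under (A3) every jump of $L$ is smaller than $\ell_0$.

REMARK 2.2. We will use the following classical result. If $w$ is a $C^2$ field with $w\cdot\mathbf n>0$ on $\partial D$, then (1.1) with $w$ in place of $v$ has a pathwise unique continuous strong solution from every point of $\overline D$; see [6], Corollary 5.2. This applies to $w=v+\delta\nu$ when $\delta>0$, and we call the resulting pair a *$\delta$-solution*. A *$0$-solution* is any solution in the sense of Definition 1.1.

To compare two solutions we use functions $f$ of $z=(x,y,\lambda)\in\mathbb R^d\times\mathbb R^d\times\mathbb R$. Let $\Sigma$ be the $2d\times k$ matrix obtained by placing $\sigma(x)$ above $\sigma(y)$. Define
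$$\begin{aligned}
Sf&=\sigma(x)^T\nabla_xf+\sigma(y)^T\nabla_yf,\\
\mathcal Lf&=\tfrac12\operatorname{tr}\big(\Sigma\Sigma^TD^2_{(x,y)}f\big)+b(x)\cdot\nabla_xf+b(y)\cdot\nabla_yf,\\
B_1^wf&=w\cdot\nabla_xf+\partial_\lambda f,\qquad B_2^wf=w\cdot\nabla_yf-\partial_\lambda f.
\end{aligned}$$
We abbreviate $B_1=B_1^{v(x)}$ and $B_2=B_2^{v(y)}$. These operators act on vector valued functions componentwise, and all norms are Euclidean.

REMARK 2.3. Let $(X,L)$ be a $\delta$-solution and $(Y,L')$ a $\delta'$-solution, with the same filtration and the same $W$. Put $Z=(X,Y,L-L')$. Suppose $f$ is $C^2$ in $(x,y)$ and $C^1$ in $\lambda$, with jointly continuous derivatives. The last coordinate of $Z$ has finite variation and the jumps of $Z$ are locally summable. So Itô's formula reads
$$\begin{aligned}
f(Z_t)=f(Z_0)&+\int_0^tSf(Z_s)\cdot dW_s+\int_0^t\mathcal Lf(Z_s)\,ds+\sum_{0<s\le t}[f(Z_s)-f(Z_{s-})]\\
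&+\int_0^tB_1^{w_s}f(Z_s)\,dL^c_s+\int_0^tB_2^{w'_s}f(Z_s)\,d(L')^c_s,
\end{aligned}\tag{2.3}$$
where $w_s=(v+\delta\nu)(X_s)$ and $w_s'=(v+\delta'\nu)(Y_s)$.

Unnumbered constants $c$ and $C$ are positive and finite, and need not be the same at each occurrence. No constant depends on the parameter $\varepsilon$ introduced below.

**3. Controlling the lag.** In this section we assume (A3) and let $(\sigma,b)\in\mathcal S_\Lambda$. Since $\Gamma$ is compact, every pair satisfying (A2) belongs to some $\mathcal S_\Lambda$. The constants depend on $(\sigma,b)$ only through $\Lambda$. Put
$$m_0=\ell_0+1,\qquad m=m_0+\ell_0,\qquad Q=\overline D\times\overline D\times[-m,m].$$

For $\varepsilon\in(0,1]$ let $\chi(\ell)=\min(\ell^+/\varepsilon,1)$, and set
$$g(y,\lambda)=\int_0^\lambda\chi(\ell)\phi_\ell(y)\,d\ell.$$
Thus $g(y,\lambda)=0$ for $\lambda\le0$. The cutoff $\chi$ makes $g$ continuously differentiable in $\lambda$. Define
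$$V=x-\Phi_\lambda(y),\qquad q=\phi(x)-\phi(y),\qquad G=g(y,\lambda)+g(x,-\lambda),$$
and
$$U=(V,q,G)\in\mathbb R^{d+2},\qquad r=(\varepsilon^2+|U|^2)^{1/2}.$$
The function $G$ is the area described in the Introduction. By Lemma 2.1(i), $G\ge0$ on $Q$. By (2.2),
$$|x-y|\le|V|+c|\lambda|,\qquad|y-\Phi_{-\lambda}(x)|\le c|V|\qquad\text{on }Q.\tag{3.1}$$

LEMMA 3.1. *There is $c_1$ such that $|SU|+|\mathcal LU|\le c_1(r+|\lambda|)$ on $Q$.*

PROOF. By (2.2) and the Lipschitz continuity of $\sigma$ and $b$, we have $|SV|+|\mathcal LV|\le c(|x-y|+|\lambda|)$. Since $\phi$ is $C^3$, we have $|Sq|+|\mathcal Lq|\le c|x-y|$. The first two derivatives of $\phi_\ell$ are bounded for $|\ell|\le m$, so $|SG|+|\mathcal LG|\le c|\lambda|$. Now use (3.1). $\square$

The next lemma says that when the lag is large compared with $r$, the area fluctuates at a rate comparable to the lag.

LEMMA 3.2. *There is $c_2>0$ such that $|SG|^2\ge c_2\lambda^2-r^2$ on $Q$.*

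PROOF. For $y\in\overline D$ and $0<\lambda\le m$ let
$$J(y,\lambda,\sigma)=\frac1\lambda\int_0^\lambda\phi_\ell(y)\,d\ell+\Big|\frac1\lambda\int_0^\lambda\sigma(y)^T\nabla\phi_\ell(y)\,d\ell\Big|+\frac{|\phi_\lambda(y)-\phi(y)|}{\lambda}.$$
This function extends continuously to $\lambda=0$, with value
$$\phi(y)+|\sigma(y)^T\nabla\phi(y)|+|v(y)\cdot\nabla\phi(y)|.$$
The three terms are positive on $D$, on $\Gamma$ and on $\partial D\setminus\Gamma$, respectively. So $J>0$ when $\lambda=0$.

Suppose $\lambda>0$ and the first term of $J$ vanishes. Then $\phi_\ell(y)=0$ for $0\le\ell\le\lambda$, so $y\in\Gamma$. For each such $\ell$, Lemma 2.1(i) shows that $\phi_\ell$ attains its minimum over $\overline D$ at $y$. Therefore $\nabla\phi_\ell(y)=\kappa(\ell)\mathbf n(y)$ with $\kappa(\ell)\ge0$. The function $\kappa$ is continuous and $\kappa(0)>0$. Since $\sigma(y)^T\mathbf n(y)\ne0$, the second term of $J$ is positive.

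Thus $J$ is positive everywhere. The matrix fields $\sigma$ occurring in $\mathcal S_\Lambda$ form a compact set in the supremum norm, and $J$ is jointly continuous. Hence $J\ge c>0$.

Now let $(x,y,\lambda)\in Q$ with $\lambda>0$, so that $G=g(y,\lambda)$. Replacing $\chi$ by $1$ changes $G$ and $SG$ by at most $C\varepsilon$. Also $|\phi_\lambda(y)-\phi(y)|\le|q|+C|V|$. It follows that
$$c\lambda\le\lambda J(y,\lambda,\sigma)\le|SG|+Cr.$$
For $\lambda<0$ the same argument applies to $J(x,|\lambda|,\sigma)$, by the second inequality in (3.1). In all cases $|\lambda|\le C(|SG|+r)$, which gives the lemma. $\square$

LEMMA 3.3. *Let $(x,y,\lambda)\in Q$. Suppose either that $i=1$, $x\in\partial D$ and $|w-v(x)|\le\varepsilon$, or that $i=2$, $y\in\partial D$ and $|w-v(y)|\le\varepsilon$. Then*
$$B_i^wG\le cr\qquad\text{and}\qquad B_i^wr\le cr.$$

PROOF. The gradients of $G$ and $r$ are bounded on $Q$, uniformly in $\varepsilon$, and $\varepsilon\le r$. So it suffices to treat $B_1$ and $B_2$. By (2.1) and integration by parts,
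$$v(y)\cdot\nabla_yg(y,\lambda)-\partial_\lambda g(y,\lambda)=-\int_0^\lambda\chi'(\ell)\phi_\ell(y)\,d\ell\le0,\qquad y\in\overline D.\tag{3.2}$$

Let $x\in\partial D$. Applying (3.2) at $(x,-\lambda)$ and using $\phi(x)=0$, we get
$$B_1G\le\chi(\lambda)\phi_\lambda(y)=\chi(\lambda)\phi(x-V)\le c|V|.$$
Moreover,
$$|B_1V|=|v(x)-v(\Phi_\lambda(y))|\le c|V|,\qquad qB_1q=-\phi(y)\,v(x)\cdot\nabla\phi(x)\le0.$$

Let $y\in\partial D$. By (3.2) and (3.1),
$$B_2G\le\chi(-\lambda)\phi(\Phi_{-\lambda}(x))\le c|V|.$$
Moreover, $B_2V=0$ by (2.1), and $qB_2q=-\phi(x)\,v(y)\cdot\nabla\phi(y)\le0$.

Since $G\ge0$, in both cases
$$rB_ir=V\cdot B_iV+qB_iq+GB_iG\le cr^2.\qquad\square$$

Fix $\varepsilon_0\in(0,1]$ with $\varepsilon_0|\nabla H|\le1$ on $\partial D$.

PROPOSITION 3.4. *Let $p\in(0,1)$. There are constants $a,K\ge1$ and $c_3,c_4>0$ such that, for every $\varepsilon\in(0,\varepsilon_0]$, the functions*
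$$h=r+aG,\qquad\Theta=e^{-K(H(x)+H(y))}h^p$$
*have the following properties on $Q$.*

(i) *$\mathcal L\Theta\le c_3\Theta-c_4h^{p-2}(|x-y|^2+\lambda^2)$.*

(ii) *$B_i^w\Theta\le-\Theta<0$ in both cases of Lemma 3.3.*

(iii) *$h(x,y,0)\le c(\varepsilon+|x-y|)$, and $h\ge c_0$ when $|\lambda|\ge m_0$.*

PROOF. We have $\varepsilon\le r\le h\le(1+a)r$ on $Q$. In particular $\Theta$ has the smoothness required in Remark 2.3 on a neighborhood of $Q$. The chain rule gives
$$\mathcal L(h^p)=ph^{p-2}\Big[h\mathcal Lh-\frac{1-p}2|Sh|^2\Big].\tag{3.3}$$
As a function of $U$, $r$ has gradient of norm at most $1$ and Hessian at most $I/r$. Hence
$$\mathcal Lh\le(1+a)|\mathcal LU|+\frac{|SU|^2}{2r},\qquad|Sh|^2\ge\frac{a^2}2|SG|^2-|SU|^2.$$
So the bracket in (3.3) is at most
$$(1+a)h|\mathcal LU|+\frac{2+a}2|SU|^2-\frac{(1-p)a^2}4|SG|^2.$$
By Lemmas 3.1 and 3.2, this in turn is at most
$$(1+a)c_1h(r+|\lambda|)+(2+a)c_1^2(r^2+\lambda^2)-\frac{(1-p)a^2}4(c_2\lambda^2-r^2).$$
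The positive coefficient of $\lambda^2$ is linear in $a$, while the negative one is quadratic. Fix $a\ge1$ so that
$$\tfrac14(1-p)c_2a^2\ge(2+a)c_1^2+2.$$
Using $r\le h$ and $(1+a)c_1h|\lambda|\le\lambda^2+Ch^2$, we obtain
$$\mathcal L(h^p)\le ph^{p-2}(Ch^2-\lambda^2).\tag{3.4}$$

In both cases of Lemma 3.3 we have $B_i^w(h^p)\le Ch^p$, and $w\cdot\nabla H\ge1$ at the boundary point in question. Thus $B_i^w\Theta\le(C-K)\Theta$. Taking $K=C+1$ proves (ii).

Write $\omega=e^{-K(H(x)+H(y))}$. On $Q$ this function is bounded away from $0$, and $\omega$, $S\omega$ and $\mathcal L\omega$ are bounded. By Lemma 3.1, $|S(h^p)|\le Ch^{p-1}(h+|\lambda|)$. Therefore (3.4) yields
$$\begin{aligned}
\mathcal L\Theta&=\omega\mathcal L(h^p)+h^p\mathcal L\omega+S\omega\cdot S(h^p)\\
&\le\omega h^{p-2}\big(Ch^2+Ch|\lambda|-p\lambda^2\big)\le\omega h^{p-2}\big(Ch^2-\tfrac p2\lambda^2\big).
\end{aligned}$$
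Since $|x-y|^2\le C(h^2+\lambda^2)$ by (3.1), this proves (i).

When $\lambda=0$ we have $G=0$ and $V=x-y$, which gives the first part of (iii). If $\lambda\ge m_0$, then Lemma 2.1 gives
$$h\ge G\ge\int_0^{\ell_0}\phi_\ell(\Phi_1(y))\,d\ell\ge c_0.$$
The case $\lambda\le-m_0$ is the same with $x$ in place of $y$. $\square$

**4. Pathwise uniqueness and strong existence.** Uniqueness, existence and stability all follow from one estimate.

PROPOSITION 4.1. *Assume* (A1)–(A3), *and let $p\in(0,1)$ and $t>0$. Let $(X,L)$ be a $\delta$-solution from $x$ and $(Y,L')$ a $\delta'$-solution from $y$, with the same filtration and the same $W$, where $\delta,\delta'\in[0,\varepsilon_0)$. Then for $0<R\le1$,*
$$\mathbb P\Big(\int_0^t\big(|X_s-Y_s|^2+|L_s-L'_s|^2\big)\,ds>R^2\Big)\le c\Big(\frac{|x-y|+\delta+\delta'}R\Big)^p,\tag{4.1}$$
*where $c$ depends only on $p,t,D,v$ and $\Lambda$.*

PROOF. Take $\varepsilon\in(\delta\vee\delta',\varepsilon_0]$, and let $h$ and $\Theta$ be as in Proposition 3.4. Put
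$$\lambda_s=L_s-L'_s,\qquad Z_s=(X_s,Y_s,\lambda_s),\qquad\rho_s^2=|X_s-Y_s|^2+\lambda_s^2,$$
and let $T=\inf\{s\ge0:|\lambda_s|>m_0\}$.

We first consider a jump at a time $s\in[0,T]$. We can join $Z_{s-}$ to $Z_s$ by following the curve
$$\ell\mapsto(\Phi_\ell(X_{s-}),\,Y_{s-},\,\lambda_{s-}+\ell),\qquad0\le\ell\le\Delta L_s,$$
and then the curve
$$\ell\mapsto(X_s,\,\Phi_\ell(Y_{s-}),\,\lambda_{s-}+\Delta L_s-\ell),\qquad0\le\ell\le\Delta L'_s.$$
Either curve may reduce to a point. Both lie in $Q$, because $|\lambda_{s-}|\le m_0$ and the jumps of $L$ and $L'$ are smaller than $\ell_0$. The derivative of $\Theta$ is $B_1\Theta$ along the first curve and $B_2\Theta$ along the second, and in each case the moving point lies on $\partial D$. By Proposition 3.4(ii), $\Theta(Z_s)\le\Theta(Z_{s-})$.

In particular $Z$ stays in $Q$ up to and including time $T$. By (2.3) and Proposition 3.4(i), (ii), the process
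$$I_u=e^{-c_3(u\wedge T)}\Theta(Z_{u\wedge T})+c_4\int_0^{u\wedge T}e^{-c_3s}h(Z_s)^{p-2}\rho_s^2\,ds$$
is a nonnegative local supermartingale, and hence a supermartingale. Also $I_0\le\Theta(x,y,0)\le C(\varepsilon+|x-y|)^p$. For $\kappa>0$ the maximal inequality gives
$$\mathbb P\Big(\sup_uI_u>\kappa R^p\Big)\le\frac C\kappa\Big(\frac{\varepsilon+|x-y|}R\Big)^p.\tag{4.2}$$

Outside the event in (4.2) we have
$$\sup_{s\le t\wedge T}h(Z_s)^p\le c_5\kappa R^p,\qquad\int_0^{t\wedge T}h(Z_s)^{p-2}\rho_s^2\,ds\le c_5\kappa R^p,$$
where $c_5$ depends on $t$. Choose $\kappa$ so that $c_5\kappa<\min(1,c_0^p)$. On $\{T<\infty\}$ we have $|\lambda_T|\ge m_0$, and so $h(Z_T)\ge c_0$. The first bound therefore forces $T>t$, and it also gives $h(Z_s)\le R$ for $s\le t$. The second bound then yields
$$\int_0^t\rho_s^2\,ds\le R^{2-p}\int_0^th(Z_s)^{p-2}\rho_s^2\,ds\le R^2.$$
So the probability in (4.1) is at most the right-hand side of (4.2). Now let $\varepsilon\downarrow\delta\vee\delta'$. $\square$

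PROOF OF THEOREM 1.2. We assume (A3) in the first two parts.

*Part* 1 (*Pathwise uniqueness*). Apply (4.1) with $x=y$ and $\delta=\delta'=0$. Since $R$ and $t$ are arbitrary, almost surely $(X_s,L_s)=(Y_s,L'_s)$ for almost every $s$. By right continuity this holds for every $s$.

*Part* 2 (*Strong existence and uniqueness in law*). Let $(X^j,L^j)$ be the $\delta_j$-solution from $x$, where $\delta_j=4^{-j}\varepsilon_0$, $j\ge1$. Apply (4.1) to consecutive terms with $R=2^{-j}$. By the Borel–Cantelli lemma, almost surely $(X^j,L^j)$ converges in $L^2[0,t]$ for every $t$. Let
$$N^j_t=\int_0^t\sigma(X^j_s)\,dW_s+\int_0^tb(X^j_s)\,ds.$$
By bounded convergence and Doob's inequality, we may pass to a subsequence along which $N^j$ converges locally uniformly, almost surely, to a continuous process $N$.

Fix a sample point at which these limits exist. The $L^j$ are nondecreasing and bounded in $L^2[0,t+1]$, so $\sup_jL^j_t<\infty$ for every $t$. Let $\tau^j$ be the inverse of the function $t\mapsto t+L^j_t$, and put $A^j_u=u-\tau^j_u$ and $\xi^j_u=X^j_{\tau^j_u}$. Then $\tau^j$ and $A^j$ are nondecreasing with Lipschitz constant at most $1$, and
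$$\xi^j_u=x+N^j_{\tau^j_u}+\int_0^u(v+\delta_j\nu)(\xi^j)\,dA^j,\qquad\int_0^u\phi(\xi^j)\,dA^j=0.$$
By the Arzelà–Ascoli theorem, a subsequence of $(\tau^j,A^j,\xi^j)$ converges locally uniformly. The subsequence may depend on the sample point. Its limit $(\tau,A,\xi)$ satisfies $\xi_u\in\overline D$, $\tau_u+A_u=u$, and
$$\xi_u=x+N_{\tau_u}+\int_0^uv(\xi)\,dA,\qquad\int_0^u\phi(\xi)\,dA=0.\tag{4.3}$$
Moreover $\tau_u\ge t$ when $u\ge t+\sup_jL^j_t$, so $\tau_u\to\infty$. Define
$$\theta_t=\inf\{u:\tau_u>t\},\qquad X_t=\xi_{\theta_t},\qquad L_t=A_{\theta_t}=\theta_t-t,$$
with $\theta_{0-}=0$. These functions are right continuous with left limits.

On $[\theta_{t-},\theta_t]$, an interval of length $\Delta L_t$, we have $\tau=t$ and $dA=du$. If $\Delta L_t>0$, then (4.3) shows that on this interval $\xi$ is an integral curve of $v$ that lies in $\partial D$ and runs from $X_{t-}$ to $X_t$. The image of the measure $dA$ under $\tau$ is $dL$. Hence for continuous $f$,
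$$\int_0^{\theta_t}f(\xi)\,dA=\int_0^tf(X_s)\,dL^c_s+\sum_{0\le s\le t}\int_0^{\Delta L_s}f(\Phi_\ell(X_{s-}))\,d\ell.$$
Taking $f=\phi$ and $f=v$, we see that $(X,L)$ satisfies (a)–(c) of Definition 1.1, with $N_t$ in place of the first two integrals in (1.1).

If $t>0$ is a continuity point of $\theta$, then $t+L^j_t\to\theta_t$ along the subsequence, and so $(X^j_t,L^j_t)\to(X_t,L_t)$. Thus $(X,L)$ is the right continuous version of the $L^2$ limit of the whole sequence. Consequently
$$(X_t,L_t)=\lim_{n\to\infty}\lim_{j\to\infty}n\int_t^{t+1/n}(X^j_s,L^j_s)\,ds.$$
The augmented filtration of $W$ is right continuous, so $(X,L)$ is adapted to it. Bounded convergence now gives $N_t=\int_0^t\sigma(X_s)\,dW_s+\int_0^tb(X_s)\,ds$. Therefore $(X,L)$ is a strong solution.

By Part 1, any solution coincides with the one just constructed from its own Brownian motion. The law of the latter is determined by the laws of the $(X^j,L^j)$, and uniqueness in law follows.

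*Part* 3 (*Trapped orbits*). Suppose the forward orbit of $x$ lies in $\partial D$, and hence in $\Gamma$. Suppose $(X,L)$ is a solution from $x$. Let
$$N_t=\int_0^t\sigma(X_s)\,dW_s+\int_0^tb(X_s)\,ds,\qquad V_t=X_t-\Phi_{L_t}(x).$$
Then $V_0=0$ and
$$V_t=N_t+\int_0^t\big[v(X_s)-v(\Phi_{L_s}(x))\big]\,dL^c_s+\sum_{0<s\le t}\Delta V_s.$$
By (2.2), $|\Delta V_s|\le c\,\Delta L_s|V_{s-}|$ whenever $\Delta L_s\le1$. Write $V^*_t=\sup_{s\le t}|V_s|$ and define $N^*_t$ likewise. For small $t$ we get $V^*_t\le N^*_t+c(L_t-L_0)V^*_t$. Since $L_t\to L_0$ as $t\downarrow0$, it follows that $V^*_t\le2N^*_t$ for all sufficiently small $t$.

The process $\phi(X)$ has no jumps and starts at $0$. The function $v\cdot\nabla\phi$ is Lipschitz and vanishes on the orbit of $x$. So for small $t$ Itô's formula gives
$$0\le\phi(X_t)\le M_t+ct+c(L_t-L_0)N^*_t,\tag{4.4}$$
where $M_t=\int_0^t(\sigma^T\nabla\phi)(X_s)\cdot dW_s$. Since $X_0\in\Gamma$, condition (A2) shows that $\langle M\rangle_t/t$ has a positive limit as $t\downarrow0$.

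Let $\psi(t)=(t\log\log(1/t))^{1/2}$. Apply the law of the iterated logarithm, after time changes, to $M$ and to the coordinates of the martingale part of $N$. Almost surely,
$$\liminf_{t\downarrow0}\frac{M_t}{\psi(t)}<0,\qquad\limsup_{t\downarrow0}\frac{N^*_t}{\psi(t)}<\infty.$$
As $L_t-L_0\to0$, this contradicts (4.4). $\square$

PROOF OF THEOREM 1.3. Let $\eta=|x-y|+\delta$, and let $\zeta$ be the norm of $X^{x,\delta}-X^{y,0}$ in $L^2[0,t]$. Since $\zeta$ is bounded, we may assume $\delta<\varepsilon_0$. By uniqueness we may assume $\eta>0$. Take $p'\in(p,1)$. By (4.1) and the boundedness of $\zeta$, we have $\mathbb P(\zeta>R)\le c(\eta/R)^{p'}$ for all $R>0$. Hence
$$\mathbb E\zeta^p\le\eta^p+c\int_\eta^\infty R^{p-1}(\eta/R)^{p'}\,dR\le C\eta^p.\qquad\square$$

**5. Two examples.** In both examples $d=2$ and $k=1$. Near a compact arc of the boundary we take
$$D=\{x_2+\Psi(x_1)>0\},\qquad v=(1,0),$$
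where $\Psi$ is smooth and nondecreasing. There $v\cdot\mathbf n$ is a positive multiple of $\Psi'(x_1)$. Away from the arc we complete $D$ to a bounded smooth domain, and use a partition of unity to arrange that $v\cdot\mathbf n>0$.

EXAMPLE 5.1. Let $\Psi(s)=s^3$ and take the arc $\{(s,-s^3):0\le s\le1\}$. Let $\sigma$ vanish on the arc, and let $b(x)=(0,-x_1(1-x_1))$. Then $\Gamma=\{0\}$, conditions (A1) and (A3) hold, and (A2) fails at the origin.

One solution from the origin is $X\equiv0$, $L\equiv0$. To obtain another, define $L_t\in[0,1)$ by
$$t=\int_0^{L_t}\frac{3s}{1-s}\,ds,$$
and put $X_t=(L_t,-L_t^3)$. This is a solution because $d(L_t^3)=L_t(1-L_t)\,dt$. So even uniqueness in law fails.

EXAMPLE 5.2. Let $\Psi=0$ on $[0,1]$ and $\Psi'>0$ elsewhere, and take the arc $\Gamma=[0,1]\times\{0\}$. Let $\sigma=(0,1)^T$ and $b=0$. Then (A1)–(A3) hold.

Fix a small $\eta_0>0$. For $0<\eta<\eta_0$ let $T$ be the exit time of $W$ from $(-\eta,\eta_0)$. Before time $T$, the solution from $(0,\eta)$ is $Y_s=(0,\eta+W_s)$. The solution from the origin is $X_s=(L_s,W_s)$, where
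$$L_s=\sup\Big\{\ell:\Psi(\ell)\le\max_{u\le s}(-W_u)\Big\}\ge1.$$
Thus $|X_s-Y_s|\ge1$ for $s<T$, however small $\eta$ is. The reflection principle and the gambler's ruin formula give $\mathbb P(T>s)\ge\mathbb P(|W_s|<\eta)-\eta/\eta_0$. Therefore, for small $\eta$,
$$\mathbb E\Big[\Big(\int_0^t|X_s-Y_s|^2\,ds\Big)^{1/2}\Big]\ge\int_0^t\frac{\mathbb P(T>s)}{2\sqrt s}\,ds\ge c\,\eta\log\frac1\eta.$$
So (1.2) is false for $p=1$.

**6. The Poincaré problem for Isaacs equations.** We understand the boundary condition in the viscosity sense of [3], Section 7. An upper semicontinuous function $u:\overline D\to\mathbb R$ is a subsolution if, whenever $\psi\in C^2$ and $u-\psi$ has a local maximum relative to $\overline D$ at $x$, either
$$F(x,u(x),\nabla\psi(x),D^2\psi(x))\le0,$$
or else $x\in\partial D$ and $v(x)\cdot\nabla\psi(x)\ge0$. A supersolution is lower semicontinuous and satisfies the reverse inequalities at local minima. Our assumptions make $F$ continuous.

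PROOF OF THEOREM 1.5. Suppose that $\gamma=\max_{\overline D}(u_1-u_2)>0$. Take $p=1/2$ in Proposition 3.4 and write $\Theta_\varepsilon$ for $\Theta$. The same function serves for all $\alpha$ and $\beta$. As $\varepsilon\downarrow0$ it converges uniformly on $Q$ to a continuous function $\Theta_0\ge0$ with $\Theta_0(x,x,0)=0$. The numbers
$$M_j=\max_Q\big[u_1(x)-u_2(y)-j\Theta_0(x,y,\lambda)\big],\qquad j>0,$$
are nonincreasing in $j$ and at least $\gamma$. So they converge as $j\to\infty$.

For each $j$ choose $\varepsilon\le\varepsilon_0$ so that $\Theta=\Theta_\varepsilon$ satisfies $|\Theta-\Theta_0|\le j^{-2}$ on $Q$. Let $z_j=(x_j,y_j,\lambda_j)$ maximize $u_1(x)-u_2(y)-j\Theta$ over $Q$. The maximum is at least $M_j-1/j$. Hence
$$u_1(x_j)-u_2(y_j)\ge\gamma-\frac1j,\qquad M_{j/2}\ge M_j-\frac2j+\frac j2\Theta(z_j).\tag{6.1}$$
Thus $j\Theta(z_j)\to0$. By Proposition 3.4(iii), $|\lambda_j|<m$ for large $j$, and therefore $\partial_\lambda\Theta(z_j)=0$.

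Put $P_1=j\nabla_x\Theta(z_j)$ and $P_2=-j\nabla_y\Theta(z_j)$. Proposition 3.4(ii) now gives
$$v(x_j)\cdot P_1<0\ \text{ if }x_j\in\partial D,\qquad v(y_j)\cdot P_2>0\ \text{ if }y_j\in\partial D.\tag{6.2}$$
Freeze $\lambda=\lambda_j$ and apply the theorem on sums ([3], Theorem 3.2). For every $\kappa>0$ it provides symmetric matrices $A_1,A_2$ with
$$(P_1,A_1)\in\overline J^{2,+}_{\overline D}u_1(x_j),\qquad(P_2,A_2)\in\overline J^{2,-}_{\overline D}u_2(y_j),$$
$$\begin{pmatrix}A_1&0\\0&-A_2\end{pmatrix}\le jD^2_{(x,y)}\Theta(z_j)+\kappa I.$$
The strict inequalities (6.2) exclude the boundary alternatives, so
$$F(x_j,u_1(x_j),P_1,A_1)\le0\le F(y_j,u_2(y_j),P_2,A_2).$$
Subtract these inequalities, use the matrix inequality, and let $\kappa\downarrow0$. If $\varpi$ is a bounded common modulus of continuity for the $f^{\alpha\beta}$, we obtain
$$\mu\big(u_1(x_j)-u_2(y_j)\big)\le j\sup_{\alpha,\beta}\mathcal L^{\alpha\beta}\Theta(z_j)+\varpi(|x_j-y_j|).$$
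The function $h$ is bounded on $Q$, uniformly in $\varepsilon$. So by Proposition 3.4(i) the right-hand side is at most
$$c_3\,j\Theta(z_j)+\sup_{s\ge0}\big[\varpi(s)-cjs^2\big].$$
This tends to $0$ as $j\to\infty$, contradicting (6.1). Hence $u_1\le u_2$.

For existence, observe that if a $C^1$ function has a local minimum relative to $\overline D$ at a boundary point, then its gradient there is a nonnegative multiple of $\mathbf n$. By (A1), it follows that classical subsolutions and supersolutions of (1.3) are also subsolutions and supersolutions in the viscosity sense. In particular, if $C=\mu^{-1}\sup_{\alpha,\beta}\|f^{\alpha\beta}\|_\infty$, then $-C$ is a subsolution and $C$ is a supersolution. Perron's method ([3], Sections 4 and 7) gives a bounded function whose upper semicontinuous envelope is a subsolution and whose lower semicontinuous envelope is a supersolution. By the comparison principle this function is continuous and is the only solution. $\square$
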